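# Failure of strict separation for the three-dimensional multi-component Cahn–Hilliard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the strict separation property is false in three dimensions for the Cahn–Hilliard system with $N\ge3$ components, logarithmic potential and constant mobility matrix. For suitable mobility matrices, which form an open set when $N=3$, there are smooth, strictly separated initial data for which one concentration vanishes in finite time. Such data are dense in the energy space. For $N=2$ we prove that the set of times at which separation fails has zero $\frac14$-dimensional Hausdorff measure.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and $\Sigma=\{u\in[0,1]^N:\sum u_i=1\}$. Let $\mathsf P$ be the orthogonal projection onto $\mathbf 1^\perp$, where $\mathbf 1=(1,\dots,1)$. The Cahn–Hilliard system with Flory–Huggins potential is
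$$
u_t=\mathsf M\Delta\mu,\qquad \mu=-\Delta u+\mathsf P\big(\Theta\log u+\nabla\Psi(u)\big),\qquad \partial_nu=\partial_n\mu=0\ \text{ on }\partial\Omega. \tag{1}
$$
Here $\Theta>0$, the logarithm acts componentwise, and $\Psi$ is a quadratic form. The *mobility matrix* $\mathsf M$ is constant, symmetric and positive semidefinite, with kernel $\mathbb R\mathbf 1$. For data in $H^1(\Omega;\Sigma)$ whose components have positive means, (1) has a unique global weak solution [EL, GGPS].

The *strict separation property* says that for every $t_0>0$, all $u_i$ are bounded below by a positive constant for $t\ge t_0$. It is the usual route to higher regularity. Its validity in three dimensions is a long-standing open problem [Mi, W].

### Previous results

* For $N=2$, separation holds in dimensions at most two [MZ]. In three dimensions it is known for almost every time (see [Mi, GKW]) and for large times [AW]. It is known for all positive times if the logarithm is replaced by a sufficiently strong algebraic singularity [MZ, LP, GP].
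* For general $N$, Gal, Grasselli, Poiatti and Shomberg [GGPS] obtained separation in dimensions at most two, and for large times in dimension three.
* In three dimensions, separation has been proved for several related models with a second-order structure. These include the nonlocal equation [P, Gi], its version with nonlocal dynamic boundary conditions studied by Lv and Wu [LW], the multi-component conserved Allen–Cahn system [GrP], and relaxed Cahn–Hilliard equations [CGGGR].

To my knowledge, no solution of (1) was known to lose separation.

### New results

Put $\mathbf e=\mathsf P(1,0,\dots,0)$. Say that $\mathsf M$ has *type* $(m,\kappa)$ if
$$
\mathsf M=\Pi_1+m\Pi_2,\qquad |\Pi_2\mathbf e|^2=\kappa|\mathbf e|^2,
$$
for orthogonal projections with $\Pi_1+\Pi_2=\mathsf P$. Every type in $(0,\infty)\times(0,1)$ occurs for every $N\ge3$.

**Theorem 1.** *There are a nondegenerate compact interval $\mathcal M\subset(0,\infty)\setminus\{1\}$ and $\kappa_0\in(0,1)$ with the following property. Let $N\geq 3$, and let $\mathsf M$ have type $(m,\kappa)\in\mathcal M\times(0,\kappa_0)$. Let $\Omega,\Theta,\Psi$, $x_0\in\Omega$, $u_\circ\in H^1(\Omega;\Sigma)$ and $\delta>0$ be arbitrary.*

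*Then there are $T\in(0,\delta)$ and $u_0\in C^\infty(\overline\Omega;\Sigma)$, with strictly positive components and $\|u_0-u_\circ\|_{H^1}<\delta$, such that the solution of (1) with datum $u_0$ is smooth on $\overline\Omega\times(0,T)$ and satisfies*
$$
c\big(|x-x_0|^2+\sqrt{T-t}\big)\le u_1(x,t)\le C\big(|x-x_0|^2+\sqrt{T-t}\big),\qquad u_2,\dots,u_N\ge c
$$
*on $\overline\Omega\times[0,T)$, for some $c,C>0$. In particular $u_1(x_0,t)\to0$ as $t\uparrow T$.*

Multiplying $\mathsf M$ by a positive constant only rescales time. So for ternary mixtures, separation fails for a nonempty open set of mobility matrices.

I do not settle the binary case. Theorem 1 shows that it cannot be settled by estimates valid for all systems (1). For that case I prove the following improvement of the almost-every-time result.

**Theorem 2.** *Let $N=2$, and let $u$ be a weak solution of (1) whose components have positive means. Then the set of $t>0$ with $\min_{i}\min_{\overline\Omega}u_i(\cdot,t)=0$ has $\mathcal H^{1/4}$-measure zero.*

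### The mechanism

Near a zero of $u_1$, system (1) reduces to the scale-invariant system
$$
h_t=-\Delta p,\qquad \Delta h-\theta\log h=p+q,\qquad q_t+m\Delta^2q=-\varepsilon\theta(\log h)_t, \tag{2}
$$
where $h$ is a multiple of $u_1$ and $\varepsilon=(1-m)\kappa$.

In the obstacle limit $\theta=\varepsilon=0$, a droplet can dissolve self-similarly at constant background potential. For $\theta>0$ it can shrink to a point only if the potential $p+q$ grows like $\frac\theta2\log\frac1{T-t}$. The field $q$, which is absent in a binary mixture, supplies this growth. It can do so because the biharmonic heat kernel changes sign.

Section 2 constructs an exact self-similar solution of (2). Section 3 transplants it to (1) by a stable-manifold argument of a kind familiar in blow-up theory (cf. [BK]). Section 4 proves Theorem 2.

## 2. An exact self-similar solution

For a radial function $H(r)$, $r=|y|$, $y\in\mathbb R^3$, put
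$$
V[H]=\tfrac12H-\tfrac14rH',\qquad J[H]=\int_0^rs^2V[H]\,ds=\tfrac54\int_0^rs^2H\,ds-\tfrac14r^3H .
$$
Both expressions vanish for $H=r^2$, and
$$
(H/r^2)'=-4V[H]/r^3,\qquad \Delta V[H]=-\tfrac14r(\Delta H)'. \tag{3}
$$
Let $\tau=-t>0$ and $y=x/\tau^{1/4}$. The ansatz
$$
h=\sqrt\tau\,H(y),\qquad p=P(y)-\tfrac{2\theta-b}{4}\log\tau,\qquad q=Q(y)-\tfrac b4\log\tau
$$
solves (2) if
$$
r^2P'=J[H],\qquad \Delta H-\theta\log H=P+Q,\qquad 4m\Delta^2Q+rQ'+b=\varepsilon g, \tag{4}
$$
where $g=4\theta V[H]/H=2\theta-\theta rH'/H$.

**Proposition 3.** *There are $\mathcal M$ and $\kappa_0$ as in Theorem 1 such that the following holds for $m\in\mathcal M$ and $0<\varepsilon/(1-m)<\kappa_0$. For some $\theta>0$ and $b\in\mathbb R$, system (4) has a smooth radial solution on $\mathbb R^3$ with $H\asymp1+r^2$ and*
$$
P=(b-2\theta)\log r+O(1),\qquad Q=-b\log r+O(1)\qquad(r\to\infty).
$$

### 2.1 The limiting droplet and the choice of $m$

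The equation $\Delta^2\Phi=V[\Phi]$ has the entire solution $\Phi=\sum a_kr^{4k}$, where
$$
a_0=1,\qquad (4k+5)(4k+4)(4k+3)(4k+2)\,a_{k+1}=(\tfrac12-k)a_k .
$$
With $\sigma=r^4/240$ we have
$$
2V[\Phi]=\sum(-1)^kd_k\sigma^k=1-\sigma+\tfrac5{42}\sigma^2-\cdots,\qquad \frac{d_{k+1}}{d_k}=\frac{60}{(4k+5)(4k+4)(4k+3)} .
$$
By the alternating series bound, the $\sigma$-derivative is at most $-1+\frac{10}{21}$ on $[0,2]$, and the value at $\sigma=2$ is at most $-1+\frac{10}{21}$. So $V[\Phi]$ has a first zero $R>2$, and this zero is simple.

Choose $\alpha_0$ so that $H_0=\Phi+\alpha_0r^2$ vanishes at $R$. By (3), $H_0>0$ on $[0,R)$, $H_0'(R)=0$, and
$$
w:=H_0''(R)>0,\qquad j:=J[H_0](R)>0.
$$
Let $F_m$ be the kernel of $e^{-m\Delta^2}$ on $\mathbb R^3$. Define $\Gamma_0(r)=w+j(1/R-1/r)_+$ and
$$
I(m)=-\int_{|y|>R}\Gamma_0\operatorname{div}(yF_m)\,dy=4\pi\Big(R^3wF_m(R)+j\int_R^\infty rF_m\,dr\Big).
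$$

**Lemma 4.** *There is a nondegenerate compact interval $\mathcal M$ on which $(1-m)I(m)>0$.*

*Proof.* Let $\zeta\in C_c^\infty(\mathbb R^3\setminus\{0\})$. In the Fourier expression for $\int F_m\zeta$, we may replace $e^{-m|\xi|^4}$ by $e^{-m|\xi|^4}-1$ or by $e^{-m|\xi|^4}-1+m|\xi|^4$. Integrating these against $m^{-3/2}dm$ and $m^{-5/2}dm$ respectively gives multiples of $|\xi|^2$ and $|\xi|^6$. Since $\Delta\zeta(0)=\Delta^3\zeta(0)=0$,
$$
\int_0^\infty F_m(r)\,m^{-3/2}dm=\int_0^\infty F_m(r)\,m^{-5/2}dm=0\qquad(r>0).
$$
By scaling, the corresponding integrals of $|F_m(r)|$ equal $Cr^{-5}$ and $Cr^{-9}$. Fubini's theorem therefore gives
$$
\int_0^\infty(1-m)I(m)\,m^{-5/2}dm=0.
$$
As $m\to\infty$, $m^{1/4}I(m)\to j\int F_1|y|^{-1}dy$, which is positive by Plancherel's theorem. So the continuous integrand is negative for large $m$, and must be positive somewhere. ∎

From now on $m\in\mathcal M$, so $\varepsilon I(m)>0$. All constants are uniform in $m\in\mathcal M$.

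### 2.2 The equation for $Q$

**Lemma 5.** *Let $g=c_0+r\Lambda'$ with $\Lambda\in C^1[0,\infty)$. Suppose that $|c_0|\le A$, $|\Lambda|\le A$ on $[0,R+2]$, and $|g|\le Ar^{-1/2}$ for $r\ge R+1$. Put $b=\varepsilon\int F_mg\,dy$. Then the last equation of (4) has a radial solution with $Q(0)=0$ such that $S:=rQ'+b$ satisfies*
$$
|Q'|+(1+r)^{1/2}|S|\le CA|\varepsilon|,\qquad \|r^3S\|_{L^2(0,\infty)}\le C|\varepsilon|\big(A+\|r^3g\|_{L^2(R+1,\infty)}\big).
$$
*The map $g\mapsto Q'$ is continuous in the uniform norm.*

*Proof.* By linearity take $\varepsilon=A=1$. The function $U(\sigma,y)=(F_{m(1-\sigma^4)}*g)(\sigma y)$ satisfies
$$
\sigma\partial_\sigma U=(4m\Delta^2+y\cdot\nabla)U,\qquad U(0,\cdot)=b,\qquad U(1,\cdot)=g.
$$
Hence $Q(y)=\int_0^1[U(\sigma,y)-U(\sigma,0)]\,d\sigma/\sigma$ is a distributional solution, with the stated continuity.

The function $g$ is a bounded function plus the divergence of a bounded field, with uniform bounds. So $|\nabla F_t*g|\le Ct^{-1/2}$ for $t\le m$, and $|b|+|Q'|\le C$.

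Since $\Delta^2Q=(rQ)''''/r$, for $r>0$ we have
$$
\frac{4m}r\Big(S'+\frac Sr\Big)''+S=g+\frac{8mb}{r^4}.
$$
In the variable $\xi=\frac34r^{4/3}$, the left side is $4mS_{\xi\xi\xi}+S$ plus lower-order terms with coefficients $O(1/\xi)$. The polynomial $4mk^3+1$ has no purely imaginary root. Exponential dichotomies persist under small perturbations [Co], so the equation has one on some half-line $[\xi_0,\infty)$.

We know that $|S|\le C(1+r)$. Interpolation and the equation give the same bound for $S_\xi$ and $S_{\xi\xi}$. Thus $S$ contains no exponentially growing mode, and
$$
|S(\xi)|\le Ce^{-c\xi}+C\int_{\xi_0}^\infty e^{-c|\xi-\xi'|}\big(|g|+r^{-4}\big)(\xi')\,d\xi' .
$$
Convolution with $e^{-c|\xi|}$ is bounded on $L^\infty$ and on $L^2$ with power weights. This gives both estimates. ∎

### 2.3 Proof of Proposition 3

We use Schauder's theorem. We choose $C_0\geq j$ large, then $\eta>0$ small, then $|\varepsilon|$ small. Put $R_1=R-\eta$ and $L=\varepsilon^{-4}$. Let $\mathcal K$ be the set of triples $(\theta,f,\Gamma)$ with
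$$
\tfrac14\varepsilon I(m)\le\theta\le\varepsilon I(m),\qquad \|f\|_{W^{1,\infty}(0,R_1)}\le|\varepsilon|^{1/2},
$$
$$
|\Gamma-\Gamma_0|\le\sqrt\eta,\qquad |\Gamma'|\le C_0r^{-3/2}\quad\text{on }[R_1,\infty).
$$
This set is nonempty, convex, and compact in the uniform norm. At the fixed point we will have $f=Q+\theta\log H$ and $\Gamma=P+Q+2\theta\log r$.

Constants $c,C$ are independent of $\eta$, $\varepsilon$ and the triple. Constants $C_*$ are also independent of $C_0$. The symbol $o(1)$ refers to $\varepsilon\to0$, uniformly on $\mathcal K$. We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

We will use the following elementary comparison twice.

> $(\ast)$ Suppose $d''=ad$ on a half-line, where $a\ge0$ everywhere and $a\ge30/r^2$ for large $r$. If $dd'\ge0$ at the left endpoint and $d\not\equiv0$, then $|d|\ge cr^6$ for large $r$.

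**Step 1: construction of $H$.** On $[0,R_1]$, solve the linear Volterra system
$$
\Delta E=P_E+f,\qquad r^2P_E'=J[E],\qquad E(0)=E'(0)=P_E(0)=0.
$$
Then $\|E\|_{C^1}+\|P_E\|_\infty\le C|\varepsilon|^{1/2}$. For $\alpha$ to be chosen, put
$$
H=\Phi+\alpha r^2+E,\qquad P=\Delta\Phi+6\alpha+P_E\qquad\text{on }[0,R_1].
$$
These satisfy $\Delta H=P+f$ and $r^2P'=J[H]$. The function $V[H]=V[\Phi]+o(1)$ does not depend on $\alpha$. It is positive on $[0,R_1]$, and $\nu:=V[H](R_1)\asymp\eta$.

On $[R_1,\infty)$ we solve
$$
\Delta H-\theta\log(H/r^2)=\Gamma,\qquad V[H](R_1)=\nu. \tag{5}
$$
With $K=H/r^2$, $s=\log r$ and $s_1=\log R_1$, this reads
$$
K_{ss}+5K_s+6K-\theta\log K=\Gamma,\qquad -K_s(s_1)=4\nu/R_1^2 .
$$
The constant $e^{-\sup\Gamma/\theta}$ is a subsolution. For $C_1$ large, a larger supersolution is
$$
\overline K=k_0+\tfrac w8(s_1+C_1\eta-s)_+^2,\qquad k_0=e^{-w/(4\theta)}.
$$
Solving on finite intervals with a homogeneous Neumann condition on the right, and passing to the limit, gives a solution between the two barriers.

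It is unique. Indeed, for two such solutions, $d=r(H-\widetilde H)=O(r^3)$ solves $d''=ad$ with $a\ge\theta/(r^2\overline K)$ and $d'(R_1)=3d(R_1)/R_1$. So $d=0$ by $(\ast)$.

The barriers give $K\le C\eta^2$ and $|\theta\log K|\le C$, hence $|K_{ss}+5K_s|\le C$. Since $K>0$ and $-K_s(s_1)\ge c\eta$, it follows that $K(s_1)\ge c\eta^2$.

Now choose $\alpha=\alpha_0+O(\eta^2)$ so that $H$ is continuous at $R_1$. Then $H$ is $C^1$, because $V[H]$ is continuous there. By (3), $H/r^2$ decreases on $(0,R_1]$. Together with $H(0)=1$ and $|H'|\le C$, this gives $H\ge c\eta^2$ on $[0,R_1]$. Finally, since $K\le k_0$ for $r\ge R+C\eta$ and $L^5k_0=o(1)$,
$$
P(R_1)=w+O(\eta),\qquad J[H]=j+O(\eta^2)\quad\text{on }[R_1,L]. \tag{6}
$$

**Step 2: estimates outside the droplet.** We claim that
$$
|\theta\log K+\Gamma|\le Ck_0^{1/3}\quad(r\ge R+\tfrac12),\qquad |g|\le Cr^{-1/2}\quad(r\ge R+1). \tag{7}
$$
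Let $D=\theta\log K+\Gamma=K_{ss}+5K_s+6K$ and $\delta=k_0^{1/3}$. Since $0<K\le\delta^3$, the function $K-\delta(s-s_0)^2$ has its maximum over $|s-s_0|\le\delta$ at an interior point $s_+$. There $D(s_+)\le C\delta$ and $K(s_+)\ge K(s_0)$. As $\Gamma$ is Lipschitz in $s$, we get $D(s_0)\le C\delta$. The minimum of $K+\delta(s-s_0)^2$ gives the lower bound.

Next, $W=K_s$ is bounded, by interpolation, and solves
$$
W_{ss}+5W_s-(\theta/K-6)W=\Gamma_s,\qquad|\Gamma_s|\le C_0e^{-s/2}.
$$
The barriers $\pm(Ce^{-s/2}+\delta'e^s)$, with $\delta'\downarrow0$, give $|W|\le Ce^{-s/2}$ for $r\ge R+\frac12$.

On $|s-s_0|\le\theta$, the first part of (7) gives $K\le CK(s_0)$. So on this interval $\theta/K-6\ge2\omega^2$, where $\omega^2=c\theta/K(s_0)\ge e^{c/\theta}$. Comparison yields
$$
|W(s)|\le Ce^{-s_0/2}\Big(\omega^{-2}+\frac{\cosh\omega(s-s_0)}{\cosh\omega\theta}\Big).
$$
Thus $|W(s_0)|\le Ce^{-s_0/2}\omega^{-2}$. Since $g=-\theta W/K$, this proves (7).

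**Step 3: construction of $Q$.** Lemma 5 applies with $\Lambda=-\theta\log H$, $c_0=2\theta$ and $A=C$. It gives $Q$, $S$ and
$$
b=\varepsilon\Big(2\theta-\int\Lambda\operatorname{div}(yF_m)\,dy\Big).
$$
For $r<R_1$ we have $\Lambda=o(1)$. For $r>R_1$ we have $\Lambda=\Gamma-2\theta\log r-\Delta H$. The term $\Delta H$ contributes $O(\eta)$ after two integrations by parts, because $H\le C\eta^2r^2$ and $H'(R_1)=O(\eta)$. Therefore
$$
b=\varepsilon\big(I(m)+O(\sqrt\eta)\big). \tag{8}
$$

**Step 4: the far field.** Put $\ell^4=\theta e^{\Gamma(\infty)/\theta}$, so that $\ell\ge e^{c/|\varepsilon|}$. On $[L,\infty)$ we have $|\Gamma-\Gamma(\infty)|\le2C_0\varepsilon^2$. So (7) gives
$$
a:=\theta/H=(1+o(1))\,\ell^4r^{-2}\qquad\text{uniformly on }[L,\infty).
$$
Truncate $S$ by setting
$$
\widehat S(r)=S(r)\,\chi\Big(\ell^{-6}\int_0^rs^6S^2ds\Big),\qquad\text{so that }\ \|r^3\widehat S\|_{L^2}\le\ell^3.
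$$

*Claim. There are unique $v,X\in L^2(L,\infty)$ and $\beta\in\mathbb R$ with*
$$
\begin{gathered}
-v''+av=\tfrac14(X+r\widehat S),\qquad X'=rv-\beta,\\
v(L)=L\,V[H](L),\qquad X(L)+\beta L=J[H](L).
\end{gathered}\tag{9}
$$
*They satisfy*
$$
|\beta|\le C_*\ell^{-1/2},\qquad|X|\le C_*r^{1/2},\qquad\|r^2av\|_{L^2}\le C_*\ell^3. \tag{10}
$$

To prove this, rescale by
$$
x=r/\ell,\quad x_L=L/\ell,\quad \tilde v=\ell^2v,\quad \tilde\beta=\ell\beta,\quad \sigma=r\widehat S/4.
$$
With derivatives and $L^2$ norms now taken in $x$, the equations become
$$
-\ell^{-4}\tilde v''+\tilde a\tilde v=\tfrac14X+\sigma,\qquad X'=x\tilde v-\tilde\beta, \tag{11}
$$
where $\tilde a=(1+o(1))x^{-2}$ and $\|x^2\sigma\|\le\ell^{1/2}$. Also $|\tilde v(x_L)|\le CL^3\ell^{-2}\le1$, since $V[H]=g/(4a)$.

First prescribe $\tilde\beta$ and $\tilde v(x_L)$, but not $X(x_L)$. If both prescribed values are zero, multiplying by $x^2\tilde v=xX'$ gives
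$$
\ell^{-4}\!\int\big(x^2\tilde v'^2-\tilde v^2\big)+\int x^2\tilde a\tilde v^2+\frac18\int X^2+\frac18x_LX(x_L)^2=\int x^2\sigma\tilde v .
$$
This identity holds for every $L^2$ solution: insert $\chi(x/n)$ and let $n\to\infty$. Hence such solutions are unique. It also holds on $[x_L,n]$ with $\tilde v(n)=X(n)=0$. There it gives uniqueness, hence existence, and a uniform bound. Letting $n\to\infty$ produces a solution with $\|\tilde v\|+\|X\|\le C_*\|x^2\sigma\|$.

General prescribed values reduce to this case by subtracting two pairs:

* $\tilde\beta(v_1,X_1)$, where $X_1\in C_c^\infty([0,2))$, $X_1'=-1$ on $[0,1]$, and $v_1=(1+X_1')/x$;
* $(v_2,X_2)$, where $v_2=\tilde v(x_L)\chi(x/2x_L)$ and $X_2=-\int_x^\infty sv_2\,ds$.

We obtain a unique solution of (11), with
$$
\|\tilde v\|+\|X\|\le C_*\big(|\tilde\beta|+\|x^2\sigma\|+|\tilde v(x_L)|\big). \tag{12}
$$

To determine $\tilde\beta$, let $\psi=e^{-(x-x_L)^4/16}$ and $\zeta=-4\psi'=(x-x_L)^3\psi$. Integrating $(\psi X)'$ and using (11) gives
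$$
X(x_L)=\tilde\beta\int\psi-\int\big(x\psi-\tilde a\zeta+\ell^{-4}\zeta''\big)\tilde v-\int\zeta\sigma .
$$
The bracket is $o(1)$ in $L^2$, and $\|\zeta/x^2\|\le C_*$. By (12), the affine map $\tilde\beta\mapsto X(x_L)+\tilde\beta x_L$ has slope $\int_0^\infty e^{-x^4/16}dx+o(1)$. So the last condition in (9) determines $\tilde\beta$ uniquely, and by (6),
$$
|\tilde\beta|+\|\tilde v\|+\|X\|\le C_*\ell^{1/2}.
$$
This gives the first and third bounds in (10). For $x\le1$, integrating $X'$ gives $|X|\le C_*(1+\ell^{1/2}x)\le C_*r^{1/2}$. For $x\ge1$,
$$
X(x)^2\le\|X\|^2+2\|X\|\,\|X'\|_{L^2(x,x+1)}\le C_*\ell x=C_*r.
$$
This proves the claim.

**Step 5: the fixed point.** Extend $X$ by $X=J[H]-\beta r$ on $[R_1,L]$. Define
$$
\theta^\sharp=\tfrac12(b-\beta),\qquad f^\sharp=Q+\theta\log H,
$$
$$
\Gamma^\sharp(R_1)=P(R_1)+Q(R_1)+2\theta\log R_1,\qquad r^2(\Gamma^\sharp)'=X+r\widehat S .
$$
We check that this triple lies in $\mathcal K$.

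* By (8) and (10), $\theta^\sharp$ lies in the required interval.
* By Step 1 and Lemma 5, $\|f^\sharp\|_{W^{1,\infty}}\le C\eta^{-2}|\varepsilon|\le|\varepsilon|^{1/2}$.
* By (6), (10) and Lemma 5, $|(\Gamma^\sharp)'|\le(C_*+C|\varepsilon|)r^{-3/2}$. This fixes the choice $C_0\ge C_*+1$.
* The same estimates give $|\Gamma^\sharp-\Gamma_0|\le C\eta+o(1)\le\sqrt\eta$.

The map is continuous. Indeed, if the triples converge, the bounds and uniqueness in Step 1 give convergence of $H$ in $C^1_{\rm loc}$. By (7), $g$ converges uniformly, so $S$ and $\widehat S$ converge locally uniformly. The bounds and uniqueness in Step 4 give convergence of $\beta$, and locally uniform convergence of $X$. Compactness of $\mathcal K$ makes the convergence of the images uniform. Schauder's theorem now provides a fixed point.

**Step 6: the fixed point solves (4).** Write $V=V[H]$. By (3) and (5), on $[L,\infty)$ we have
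$$
-(rV)''+a\,rV=\tfrac14r^2\Gamma'=\tfrac14(X+r\widehat S).
$$
So $d=rV-v$ satisfies $d''=ad$ and $d(L)=0$. Since $rV=O(r^3)$ and $v\in L^2$, $(\ast)$ gives $v=rV$. It follows that $X+\beta r=J[H]$ on all of $[R_1,\infty)$.

It also follows that $r^3g=4r^2av$ on $[L,\infty)$. By (7), (10) and Lemma 5, $\|r^3S\|_{L^2}\le C|\varepsilon|\ell^3$. So the truncation is inactive, and $\widehat S=S$.

Extend $P$ by $r^2P'=J[H]$. Since $b-\beta=2\theta$, we get $r\Gamma'=rP'+rQ'+2\theta$, and therefore $\Gamma=P+Q+2\theta\log r$. Thus the second equation of (4) holds on both sides of $R_1$. Since $H\in C^1$, it holds on $\mathbb R^3$. Elliptic bootstrapping gives smoothness.

Finally, the barriers give $H\asymp1+r^2$. The bounds on $S$ and $\Gamma$ give the asymptotics of $Q$ and $P$. ∎

## 3. Proof of Theorem 1

Take $x_0=0$, and shift time so that touchdown occurs at $t=0$. Put $\tau=-t$ and $\rho=(|x|^4+\tau)^{1/4}$. Constants may now depend on the profile.

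### 3.1 The model solution

Let $(h,p,q)$ be the solution of (2) given by Proposition 3 with $\varepsilon=(1-m)\kappa$. Then $h\asymp\rho^2$ and $|p|+|q|\le C(1+|\log\rho|)$.

Put $p_2=q/(1-m)$ and $p_1=p-mp_2$. Let $h_2$ be the radial solution of
$$
\Delta h_2=p_2+\kappa\theta\log h,\qquad h_2(0,t)=c_2\sqrt\tau,
$$
where $c_2$ is chosen so that $\partial_th_2+m\Delta p_2$ vanishes at $x=0$. By (2) this radial function is harmonic, so it vanishes identically. Then $h_1=h-h_2$ satisfies
$$
\Delta h_1=p_1+(1-\kappa)\theta\log h,\qquad \partial_th_1=-\Delta p_1.
$$
Define the $\mathbf 1^\perp$-valued function
$$
z=\frac{\Theta|\mathbf e|^2}{\theta}\sum_{k=1}^2h_k\frac{\Pi_k\mathbf e}{|\Pi_k\mathbf e|^2}.
$$
Its first component $z_1=\mathbf e\cdot z$ is a positive multiple of $h$, and
$$
z_t+\mathsf M\Delta^2z=\mathsf M\Delta(\Theta\mathbf e\log z_1),\qquad|z|+\rho|\nabla z|\le C\rho^2(1+|\log\rho|). \tag{13}
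$$

### 3.2 The linearized equation

Let $B=\Theta\,\mathbf e\otimes\mathbf e/z_1$. Then $|B|\le C\rho^{-2}$ and $B(\lambda x,\lambda^4t)=\lambda^{-2}B(x,t)$. For $\mathbf 1^\perp$-valued $\phi$, put
$$
\mathcal L\phi=\phi_t+\mathsf M\Delta^2\phi-\mathsf M\Delta(B\phi).
$$
A *force* is a family $f=(f_\alpha)_{|\alpha|\le3}$ of $\mathbf 1^\perp$-valued functions. It acts on test functions by $\zeta\mapsto\sum\iint f_\alpha\cdot\partial_x^\alpha\zeta$. For $\gamma\in(0,1)$, its norm is
$$
\|f\|=\max_\alpha\sup\rho^{2-\gamma-|\alpha|}|f_\alpha|.
$$

**Lemma 6.** *For some $\gamma\in(0,1)$ and every $T>0$, there is a linear map $f\mapsto\phi$ with $\mathcal L\phi=f$ on $\mathbb R^3\times(-T,0)$ and*
$$
|\phi|\le C\rho^{1+\gamma}\min(\rho,T^{1/4})\|f\|.
$$
*Moreover $\phi(x,-T)=T^{(2+\gamma)/4}Y_0(x/T^{1/4})$, where $Y_0$ lies in a fixed finite-dimensional subspace of $C_c^\infty$ and has norm at most $C\|f\|$. The constant $C$ is independent of $T$.*

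*Proof.* By scaling and linearity, take $T=\|f\|=1$. Let $\mathcal X$ be the space of continuous functions that are $o(|y|^3)$ at infinity, with norm $\sup|Y|/(1+|y|)^3$. Duhamel's formula solves the initial value problem in $\mathcal X$ on compact subintervals of $[-1,0)$.

Let $\mathcal S$ be the propagator of $\mathcal L$ from $t=-1$ to $t=-1/16$, followed by the substitution $x=y/2$. By scale invariance, $Y_n(y)=\phi(2^{-n}y,-16^{-n})$ satisfies
$$
Y_{n+1}=\mathcal SY_n+Z_n,\qquad\|Z_n\|_{\mathcal X}\le C2^{-n(2+\gamma)},
$$
where $Z_n$ depends only on $f$.

Let $\mathcal S_0$ be the same operator with $B=0$. If $\|Y\|_{\mathcal X}\le1$, then $(\mathcal S-\mathcal S_0)Y$ and its gradient are $O(1+|y|)$, by Duhamel's formula and the decay of $B$. So $\mathcal S-\mathcal S_0$ is compact.

For $n\ge1$ we have $\mathcal S_0^nY(y)=U(2^{-n}y)$, where $U=e^{-(1-16^{-n})\mathsf M\Delta^2}Y$. The function $U$ differs from its quadratic Taylor polynomial at $0$ by at most $C|x|^3\|Y\|_{\mathcal X}$. So $\mathcal S_0^n$ is within $C8^{-n}$ of an operator of finite rank. Hence the essential spectral radius of $\mathcal S$ is at most $1/8$.

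Choose $\gamma\in(0,1)$ so that $\mathcal S$ has no spectrum on the circle of radius $2^{-2-\gamma}$. The spectral projection $\Pi$ for the exterior of this circle has finite rank. Since $C_c^\infty$ is dense in $\mathcal X$, some finite-dimensional subspace of $C_c^\infty$ is mapped bijectively by $\Pi$ onto $\Pi\mathcal X$. Take $Y_0$ in this subspace with
$$
\Pi Y_0=-\sum_{n\ge0}(\mathcal S|_{\Pi\mathcal X})^{-n-1}\Pi Z_n .
$$
Summing the two resulting geometric series gives $\|Y_n\|_{\mathcal X}\le C2^{-n(2+\gamma)}$. Thus $|\phi|\le C\rho^3\tau^{(\gamma-1)/4}$, which is the required bound when $|x|^4\le\tau$.

If $|x|^4>\tau$, apply Duhamel's formula from time $-\tau_0$, where $\tau_0=\min(|x|^4,1)$. The kernels involved have width at most $C|x|$, and
$$
|B\phi|\le C\rho\,\tau^{(\gamma-1)/4},\qquad|f_\alpha|\le\rho^{1+\gamma}\tau^{(|\alpha|-3)/4}.
$$
So the integral terms are at most $C|x|\tau_0^{(1+\gamma)/4}+C|x|^{1+\gamma}\tau_0^{1/4}$. The initial term is at most $C|x|^{2+\gamma}$ if $|x|\le1$, and at most $C$ otherwise. ∎

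On $\Omega$, we impose the boundary conditions weakly, by using smooth test functions with $\partial_n\zeta=\partial_n\Delta\zeta=0$.

**Lemma 7.** *For small $T$, there is a linear map $\mathcal R$ with $\mathcal L\mathcal Rf=f$ on $\Omega\times(-T,0)$ and*
$$
|\mathcal Rf|\le C\rho^2\min(\rho,T^{1/8})^\gamma\|f\|.
$$
*Moreover $\mathcal Rf(\cdot,-T)\in C_c^\infty(\Omega)$, with $H^1$ norm at most $CT^{1/2}\|f\|$.*

*Proof.* Fix $d>0$ with $\{|x|\le4d\}\subset\Omega$, and choose smooth cutoffs as follows:

* $\psi=1$ for $|x|\le2d$ and $\psi=0$ for $|x|\ge3d$;
* $\chi_1=1$ for $|x|\le3d$ and $\chi_1=0$ for $|x|\ge4d$;
* $\chi_2=0$ for $|x|\le d$ and $\chi_2=1$ for $|x|\ge2d$.

Let $\phi^1$ be given by Lemma 6 for the force $(\psi f_\alpha)$. Let $\phi^2$ solve the Neumann problem for $\partial_t+\mathsf M\Delta^2$ with force $((1-\psi)f_\alpha)$ and zero initial value.

The standard analytic semigroup bound
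$$
\|\partial^\alpha e^{-t\mathsf M\Delta^2}\|_{L^1(\Omega)\to L^{6/5}(\Omega)}\le Ct^{-7/8}\qquad(|\alpha|\le3,\ t\le1)
$$
gives, by duality, $|\phi^2|\le CT^{1/8}\|f\|$.

We have $\mathcal L(\chi_1\phi^1+\chi_2\phi^2)=f+\mathcal Wf$. The force $\mathcal Wf$ consists of commutators with the cutoffs, which have order at most three, and the term $-\mathsf M\Delta(B\chi_2\phi^2)$. Its coefficients vanish for $|x|<d$ and are bounded by $CT^{1/8}\|f\|$. So $1+\mathcal W$ is invertible for small $T$. Composing with its inverse gives $\mathcal R$. ∎

### 3.3 The nonlinear problem

By the Neumann heat flow and a convex combination with $\mathbf 1/N$, we may assume that $u_\circ$ is smooth, has strictly positive components, and satisfies $\partial_nu_\circ=\partial_n\Delta u_\circ=0$.

Let $u_*=(0,\frac1{N-1},\dots,\frac1{N-1})$, $\chi_0=\chi(|x|/r_0)$, and
$$
\bar u=\chi_0(u_*+z)+(1-\chi_0)u_\circ .
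$$
Then $\|\bar u(-T)-u_\circ\|_{H^1}^2\le Cr_0$. Fix $r_0$ so small that this norm is below $\delta/2$ and that $\bar u_i\ge c$ for $i\ge2$ and small $T$. We also have $\bar u_1\asymp\rho^2$.

Write
$$
\mathsf P(\Theta\log u+\nabla\Psi(u))=\Theta\mathbf e\log u_1+G(u),
$$
where $G$ is smooth for $u_2,\dots,u_N>0$. Then $u=\bar u+\phi$ solves (1) if
$$
\mathcal L\phi=f^0+\mathsf M\Delta\mathcal N(\phi),
$$
where $f^0$ is the residual of $\bar u$ and
$$
\mathcal N(\phi)=\Theta\mathbf e\Big[\log\Big(1+\frac{\phi_1}{\bar u_1}\Big)-\frac{\phi_1}{z_1}\Big]+G(\bar u+\phi)-G(\bar u).
$$
By (13), $f^0$ equals $\mathsf M\Delta(G(\bar u)-G(u_*))$ plus a force with bounded coefficients supported in $|x|\ge r_0/2$. Since $|G(\bar u)-G(u_*)|\le C\rho^\gamma$, we have $\|f^0\|\le C_2$, with $C_2$ independent of $T$.

Let $\phi=\mathcal Rf$ and $\tilde\phi=\mathcal R\tilde f$, where $\|f\|,\|\tilde f\|\le2C_2$. Both are $O(T^{\gamma/8}\rho^2)$ by Lemma 7. As $1/\bar u_1-1/z_1$ is bounded,
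$$
|\mathcal N(\phi)-\mathcal N(\tilde\phi)|\le C\big(T^{\gamma/8}\rho^{-2}+1\big)|\phi-\tilde\phi|\le CT^{\gamma/8}\rho^\gamma\|f-\tilde f\|.
$$
So for small $T<\delta$, the map $f\mapsto f^0+\mathsf M\Delta\mathcal N(\mathcal Rf)$ is a contraction of the ball of radius $2C_2$.

Its fixed point gives a solution $u=\bar u+\phi$ with $\sum u_i=1$, $u_1\asymp\rho^2$, and $u_i\ge c$ for $i\ge2$. The datum $u(\cdot,-T)$ is smooth, strictly separated, and within $\delta$ of $u_\circ$ in $H^1$.

On each interval $[-T,-\tau]$, $u$ is a bounded mild solution of a semilinear parabolic system whose nonlinearity is smooth on the range of $u$. By parabolic regularity it is continuous in $H^1$ and smooth for $t>-T$. It is therefore the unique weak solution with this datum. Since $\rho^2\asymp|x|^2+\sqrt\tau$, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

After rescaling time, $\varphi=u_1-u_2$ solves
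$$
\varphi_t=\Delta\mu,\qquad\mu=-\Delta\varphi+\lambda(\varphi)-\Theta_0\varphi,\qquad\lambda(s)=\Theta\log\frac{1+s}{1-s},
$$
for some constant $\Theta_0$. This is the gradient flow of a semiconvex energy $\mathcal E$ for the norm $\|v\|_*=\|\nabla\Delta^{-1}v\|_{L^2}$. We use these standard facts [AW, Br]:

* For every $t>0$, $\varphi(t)\in W^{2,6}$, $\mu(t)\in H^1$, and the right derivative $\dot\varphi(t)=\Delta\mu(t)$ exists.
* With $n(t)=\|\dot\varphi(t)\|_*^2$, one has $\mathcal E(\varphi(t))-\mathcal E(\varphi(t+\tau))=\int_t^{t+\tau}n$.
* On compact subintervals of $(0,\infty)$, $Ct-n(t)$ is nondecreasing for some $C$, and $\dot\varphi\in L^2(H^1)$.

A finite measure has finite upper $\frac14$-density at $\mathcal H^{1/4}$-almost every point. If it is absolutely continuous, this density is zero at $\mathcal H^{1/4}$-almost every point [Ma, Ch. 6; EG, Ch. 2]. So for $\mathcal H^{1/4}$-almost every $t>0$, as $\tau\downarrow0$,
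$$
\sup_{0\le s\le\tau}\big(n(t)-n(t+s)\big)=O(\tau^{1/4}),\qquad\int_t^{t+\tau}\|\nabla\dot\varphi\|_{L^2}^2=o(\tau^{1/4}). \tag{14}
$$
We show that $|\varphi(t)|<1$ on $\overline\Omega$ at every such $t$.

The first step is a convexity argument in the spirit of [Sa]. Let $\bar\mu$, $\bar v=\Delta\bar\mu$ and $\bar n$ be the averages of $\mu$, $\dot\varphi$ and $n$ over $(t,t+\tau)$. Semiconvexity gives
$$
-\tau\bar n=\mathcal E(\varphi(t+\tau))-\mathcal E(\varphi(t))\ge-\tau\langle\dot\varphi(t),\bar v\rangle_*-C\tau^2 .
$$
Also $\|\bar v\|_*^2\le\bar n$. With (14), this yields
$$
\|\nabla(\mu(t)-\bar\mu)\|_{L^2}^2=\|\dot\varphi(t)-\bar v\|_*^2\le n(t)-\bar n+C\tau=O(\tau^{1/4}).
$$
The second part of (14) gives $\|\nabla\Delta\bar\mu\|_{L^2}^2=o(\tau^{-3/4})$.

Let $\mu_k$ be the projection of $\mu(t)$ onto the Neumann eigenfunctions with eigenvalues in $[4^k,4^{k+1})$. Then
$$
\|\nabla\mu_k\|_{L^2}\le C\tau^{1/8}+4^{-k}o(\tau^{-3/8}).
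$$
Take $\tau=\delta16^{-k}$, let $k\to\infty$, and then let $\delta\to0$. We get $2^{k/2}\|\nabla\mu_k\|_{L^2}\to0$. Agmon's inequality then gives $\|\mu_k\|_\infty\to0$.

Since $\|\sum_{i>k}\mu_i\|_{L^2}\le C2^{-k}$, for each $\delta>0$ we have $|\{|\mu(t)|>\delta k\}|\le C4^{-k}$ for large $k$. So $\tilde\mu=\mu(t)+\Theta_0\varphi(t)$ satisfies $e^{p|\tilde\mu|}\in L^1$ for every $p$.

Test $-\Delta\varphi+\lambda(\varphi)=\tilde\mu$ with $\zeta=\sinh(p\lambda_A(\varphi))$, where $\lambda_A$ is $\lambda$ truncated at $\pm A$. The gradient term is nonnegative. Splitting according to whether $|\tilde\mu|\le|\lambda(\varphi)|/2$ gives
$$
\int|\lambda(\varphi)||\zeta|\le\int|\tilde\mu||\zeta|\le\frac12\int|\lambda(\varphi)||\zeta|+\int|\tilde\mu|e^{2p|\tilde\mu|}.
$$
Letting $A\to\infty$ with $p=3/\Theta$, we find $(1-|\varphi(t)|)^{-3}\in L^1(\Omega)$. But $\varphi(t)$ is Lipschitz, and $|x-x_1|^{-3}$ is not integrable over $\Omega$ for any $x_1\in\overline\Omega$. Hence $|\varphi(t)|<1$ on $\overline\Omega$. ∎
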